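\documentclass[12pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[authoryear,round]{natbib}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\M}{\mathcal{M}}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}

\title{Inefficiency of Auctions with Data-Driven Bidders:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Jehiel and Mierendorff study auctions in which rational bidders coexist
with bidders who form beliefs from data on past bids and ex-post values.
They show that, with at least three possible values and a generic prior,
no smooth auction-like mechanism has an efficient equilibrium. We give a
short, self-contained proof of this theorem. The marginal payoff from
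raising one's bid is a continuous linear function of one's belief.
Generically, the beliefs of rational types with the same valuation span
a dense subspace, so efficiency makes this function vanish identically.
The first-order condition of the data-driven types then requires
uncorrelated valuations. Genericity follows from two explicit
perturbations. The argument also extends to bounded payment rules that
are not smooth.\smallskip

\noindent\textbf{Keywords}: Auctions, Efficiency, Misspecified Beliefs, Genericity\\
\textbf{JEL Classification Numbers:} D44, D82, D90
\end{abstract}

\section{Introduction}

With private values and rational bidders, the second-price auction is
efficient however the bidders' signals are correlated.
\citet[henceforth JM]{JM21} ask what happens when some bidders instead
predict their opponent's behavior from records of past auctions, which
contain bids and ex-post values but no signals. Such a bidder treats the
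opponent's bid as news about her own value. The main theorem of JM says
that, in a mixed population and for generic priors, no smooth auction
format with one-dimensional bids restores efficiency.\footnote{The
journal version is \citet{JM24}. Our numbering and comparisons refer
only to the 2021 arXiv version. We know of no proof by other authors.}

Their proof shows that an efficient mechanism must be a second-price
auction, and it takes six lemmas. The mechanism is first rebuilt so that
the bid function is continuous while payments remain smooth (Lemma~1).
Second-price auctions are characterized by indifference at ties
(Lemma~2). Where winning a tie is strictly profitable, the inverse bid
function is shown to be differentiable, following \citet{LP00}
(Lemma~3). The resulting first-order condition is ruled out generically
by adapting two theorems of \citet{GH17}, one for conditional densities
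and one for priors (Lemmas~4 and~5). Finally, data-driven bidders are
shown not to bid truthfully in the second-price auction (Lemma~6).

Our observation is that the mechanism need not be identified. Efficient
bids are monotone in the valuation, hence differentiable at almost every
valuation $w$. At such a $w$, the marginal payoff from imitating a higher
valuation is a continuous linear functional $D$ of the belief about the
opponent. All rational types with valuation $w$ place the same bid, so
$D$ vanishes on all their beliefs. If these beliefs span a dense
subspace, then $D=0$. The payment rule therefore drops out of the
first-order condition of the data-driven types as well, and what is left
says that valuations are uncorrelated. Dense span and nonzero
correlation are both generic, and each takes a single explicit
perturbation of the prior.

No result of JM or of the literature on surplus extraction is used.
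Besides calculus and Fubini's theorem, we need two textbook facts: a
monotone function is differentiable almost everywhere (Lebesgue), and
polynomials are dense in $C[0,1]$ with the sup-norm (Weierstrass).

Section~\ref{sec:model} recalls the model, and Section~\ref{sec:main}
states and proves the theorem. Section~\ref{sec:ext}, which is not needed
for the proof, gives an explicit prior and removes smoothness.

\subsection*{Related literature}

The model, which builds on the analogy-based expectations of
\citet{J05}, and the theorem are due to JM. So is the economic idea of
exploiting rational types who share a valuation but differ in their
beliefs. We also take from JM the reduction to monotone bids, the use of
two-point lotteries to test the data-driven first-order condition (their
Lemma~6), and the role of zero correlation (their Proposition~1).
Earlier, \citet{FM06} showed that differences in beliefs can make the
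first-price auction inefficient under private values.

The main departure from JM is the choice of generic condition. They use
a form of convex independence that goes back to \citet{MR92}. Our
spanning condition is closer to the full-rank condition of
\citet{CM88}, and to completeness in statistics, whose genericity in
other settings is studied by \citet{M96} and \citet{A11}. To prove it
generic, we flatten a function locally and then add a small prescribed
slope. This is a classical category technique for difference quotients
\citep[see, for example,][]{M35}.

\section{Model\label{sec:model}}

\paragraph{Mechanisms}

One object is sold to bidders $i=1,2$, and $j$ denotes the opponent of
$i$. Given bids $(b_i,b_j)$, bidder $i$ wins with probability
$q_i(b_i,b_j)$ and pays $p_i(b_i,b_j)$ in expectation. She may also
abstain, in which case she receives and pays nothing.

\paragraph{Valuations}

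The ex-post value $v_i$ lies in $V=\{v^1,\dots,v^K\}$, where
$0=v^1<\dots<v^K=1$. Bidder $i$'s type is a lottery
$\theta_i\in\Delta V$. Conditional on both types, $v_i=v^k$ with
probability $\theta_i^k$. Her \emph{valuation} is
$w_i=\sum_k\theta_i^kv^k$.

We use the coordinates of JM. Let $X=[0,1]^{K-2}$, and let $\Theta(w)$ be
the set of lotteries with mean $w$. Types are written as
$\theta_i=\theta(w_i,x_i)$, where $\theta$ is measurable and
$\theta(w,\cdot):X\to\Theta(w)$ is a homeomorphism for each $w\in(0,1)$.
A \emph{prior} is a continuous, strictly positive probability density
$f(w_1,x_1,w_2,x_2)$ on $[0,1]^{2K-2}$. The set of priors, with the
sup-norm, is denoted $\M=\M_+^d([0,1]^{2K-2})$.

\paragraph{Rational and Misspecified Bidders}

Independently of everything else, each bidder is \emph{rational}
($s_i=r$) with probability $\lambda\in(0,1)$ and is otherwise
data-driven, or \emph{misspecified} ($s_i=m$). A strategy is a measurable
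map from generalized types $(w_i,x_i,s_i)$ to actions. Given the
opponent's strategy, the two kinds of bidder evaluate a bid $b$ by
\begin{align*}
U_i^r(b,\theta_i)&=\E\left[w_i\,q_i(b,b_j)-p_i(b,b_j)\mid\theta_i\right],\\
U_i^m(b,\theta_i)&=\sum_{k=1}^K\theta_i^k\,
 \E\left[v^kq_i(b,b_j)-p_i(b,b_j)\mid v_i=v^k\right].
\end{align*}
Expectations are under the true distribution. Thus the misspecified
bidder combines her own lottery with the distribution of $b_j$ given
$v_i$ that she finds in the data.

\paragraph{Equilibrium}

In a (Data-Driven) \emph{equilibrium}, every generalized type maximizes
$U_i^{s_i}(\cdot,\theta_i)$. An equilibrium is \emph{efficient} if, with
probability one, the object goes to the bidder with the higher valuation.
Since $f>0$ and $0<\lambda<1$, ``almost every generalized type'' means
Lebesgue-almost every $(w_i,x_i)$, for both values of $s_i$. This is so
under the prior and under each of the conditional distributions above.

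\section{Auction-like Mechanisms\label{sec:main}}

\begin{defn}
An \emph{auction-like mechanism} has a bid interval
$B=[\underline b,\overline b]$ and a strictly increasing map
$\phi_1:B\to B$. Bidder 1 wins if $b_1>\phi_1(b_2)$, bidder 2 wins if
$b_1<\phi_1(b_2)$, and a fair coin breaks ties. Bidder $i$ pays
$W_i(b_i,b_j)\ge0$ on winning and $L_i(b_i,b_j)\ge0$ on losing, and both
payments are nondecreasing in $b_i$. The mechanism is \emph{smooth} if
$\phi_1$, its inverse, and all $W_i$ and $L_i$ are continuously
differentiable up to the boundary.
\end{defn}

Let $\mathcal I(V,\lambda)$ be the set of priors under which no smooth
auction-like mechanism has an efficient equilibrium.

\begin{thm}[JM, Theorem 1]\label{thm:main}
If $K\ge3$ and $\lambda\in(0,1)$, then $\mathcal I(V,\lambda)$ is
residual in $\M$: it contains a countable intersection of open dense
subsets of $\M$.
\end{thm}

\begin{rem}[Symmetric priors]
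JM assume symmetry of $f$ in their model but state the theorem on all of
$\M$. Our proof covers both readings. It never uses symmetry, and both of
its perturbations preserve symmetry, so $\M$ may be replaced throughout
by its subspace of symmetric priors.
\end{rem}

\subsection{Proof of Theorem \ref{thm:main}}

The main step is Lemma~\ref{lem:foc}, which we prove in the text. The
proofs of Lemmas~\ref{lem:bids} and~\ref{lem:generic} are in the
Appendix.

\paragraph*{Monotone Bids}

Efficiency makes bids a monotone function of the valuation alone. We
allow this function to jump and to differ between the bidders.

\begin{lem}\label{lem:bids}
In an efficient equilibrium of an auction-like mechanism, there are
nondecreasing functions $\beta_1,\beta_2:(0,1)\to B$ such that:
\begin{enumerate}
\item[(a)] almost every generalized type of bidder $i$ bids
$\beta_i(w_i)$;
\item[(b)] for every $z\in(0,1)$, the bid $\beta_i(z)$ almost surely wins
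if $w_j<z$ and loses if $w_j>z$.
\end{enumerate}
\end{lem}

\paragraph*{Beliefs and First-Order Conditions}

By Lemma~\ref{lem:bids}, bidder 1 cares about her opponent only through
$w_2$. If she is rational with type $(w,x)$, her belief about $w_2$ has a
density proportional to
\[
g_{w,x}(y)=\int_X f(w,x,y,x_2)\,dx_2 .
\]
If she is misspecified, she uses the densities of $w_2$ given
$v_1=v^k$,\footnote{The denominator is positive: for $0<w<1$, $\Theta(w)$
contains a lottery with full support, so $\theta^k(w,\cdot)>0$ on a
nonempty open subset of $X$.}
\[
h_k(y)=\frac1{\E[\theta_1^k]}\int_0^1\!\!\int_X
 \theta^k(w,x)\,g_{w,x}(y)\,dx\,dw .
\]
Since $f$ is uniformly continuous, all these functions belong to
$C[0,1]$, and $x\mapsto g_{w,x}$ is continuous in the sup-norm
$\|\cdot\|$.

\begin{defn}
A prior is \emph{spanning} if, for every $w\in(0,1)$, the linear span of
$\{g_{w,x}:x\in X\}$ is dense in $C[0,1]$.
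\end{defn}

\begin{lem}\label{lem:foc}
If the prior is spanning and some smooth auction-like mechanism has an
efficient equilibrium, then $\Cov(w_1,w_2)=0$.
\end{lem}

\begin{proof}
Fix $w\in(0,1)\setminus V$ such that $\beta_1$ and $\beta_2$ are
differentiable at $w$ and, for almost every $x$, both $(w,x,r)$ and
$(w,x,m)$ bid $\beta_1(w)$ in the role of bidder 1. Almost every $w$
qualifies, by Lemma~\ref{lem:bids} and the theorems of Lebesgue and
Fubini.

\textbf{Step 1: The marginal payoff.} For $z\in(0,1)$ and $g\in C[0,1]$,
with $W_1$ and $L_1$ evaluated at $(\beta_1(z),\beta_2(y))$, put
\begin{align}
u(z,g)&=\int_0^z(w-W_1)\,g(y)\,dy-\int_z^1L_1\,g(y)\,dy\label{eq:u}\\
&=\int_w^z(w-W_1+L_1)\,g(y)\,dy
+\left[\int_0^w(w-W_1)\,g(y)\,dy-\int_w^1L_1\,g(y)\,dy\right].\nonumber
\end{align}
When $g$ is a density, Lemma~\ref{lem:bids} shows that this is the payoff
from bidding $\beta_1(z)$ with value $w$ and belief $g$. In the second
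line, the first integrand is continuous at $(z,y)=(w,w)$, and the bracket
is a continuously differentiable function of the bid $\beta_1(z)$. Hence
$u(\cdot,g)$ is differentiable at $z=w$, with derivative
\[
D(g)=\delta\,g(w)-\beta_1'(w)\int_0^1\kappa(y)\,g(y)\,dy .
\]
Here $\delta=w-(W_1-L_1)(\beta_1(w),\beta_2(w))$, and $\kappa(y)$ is
$\partial W_1/\partial b_1$ for $y<w$ and $\partial L_1/\partial b_1$ for
$y>w$, evaluated at $(\beta_1(w),\beta_2(y))$. Since $\kappa$ is bounded,
$D$ is a continuous linear functional on $C[0,1]$. This is the only
property of $D$ that we use.

\textbf{Step 2: Rational types.} For almost every $x$, the bid
$\beta_1(w)$ is optimal for $(w,x,r)$. So $z=w$ maximizes $u(z,g_{w,x})$,
and $D(g_{w,x})=0$. By continuity this holds for all $x$. As the prior is
spanning, $D=0$.

\textbf{Step 3: Misspecified types.} A misspecified type
$\theta=\theta(w,x)$ evaluates the bid $\beta_1(z)$ by
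\[
\sum_{k=1}^K\theta^k\left[u(z,h_k)+(v^k-w)\int_0^zh_k(y)\,dy\right].
\]
For almost every $x$ this is maximal at $z=w$. Because $D(h_k)=0$, the
first-order condition is
\begin{equation}\label{eq:m}
\sum_{k=1}^K\theta^k\,(v^k-w)\,h_k(w)=0 .
\end{equation}
By continuity in $x$, \eqref{eq:m} holds for all $\theta\in\Theta(w)$.
Given $v^k<w<v^\ell$, take the lottery on $\{v^k,v^\ell\}$ with mean $w$.
It satisfies $\theta^k(w-v^k)=\theta^\ell(v^\ell-w)>0$, so \eqref{eq:m}
gives $h_k(w)=h_\ell(w)$. Since $v^1<w<v^K$ and $w\notin V$, it follows
that $h_1(w)=\dots=h_K(w)$.

This holds for almost every $w$, so $w_2$ is independent of $v_1$.
Finally, $\E[v_1\mid\theta_1,\theta_2]=w_1$ gives
$\Cov(w_1,w_2)=\Cov(v_1,w_2)=0$.
\end{proof}

\paragraph*{Generic Priors}

It remains to see that Lemma~\ref{lem:foc} excludes a generic prior.

\begin{lem}\label{lem:generic}
If $K\ge3$, the spanning priors with $\Cov(w_1,w_2)\ne0$ form a residual
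subset of $\M$.
\end{lem}

The idea is that a small change in the prior can make two nearby types
differ in their beliefs by a small multiple of any given polynomial, and
the size of the multiple does not matter for the span.

By Lemma~\ref{lem:foc}, the residual set of Lemma~\ref{lem:generic} is
contained in $\mathcal I(V,\lambda)$. This proves
Theorem~\ref{thm:main}.\qed

\section{Discussion and Extensions\label{sec:ext}}

\subsection{An Explicit Prior}

The two conditions in Lemma~\ref{lem:generic} do not involve $\lambda$,
and they involve $V$ only through $K$. They can be checked by hand. Let
$K\ge3$, write $x^1$ for the first coordinate of $x\in X$, and consider
the symmetric prior
\[
f(w_1,x_1,w_2,x_2)\propto\exp\left(w_1w_2+x_1^1w_2+x_2^1w_1\right).
\]
Then $g_{w,x}(y)$ is a positive multiple of $e^{(w+x^1)y}$. For fixed
$w$, the closed span of these exponentials contains their derivatives in
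$x^1$ at zero, namely $y^ne^{wy}$ for $n\ge0$. So $f$ is spanning, by
Weierstrass's theorem.

The density of $w_2$ given $w_1$ has the form $c(w_1)a(w_2)e^{w_1w_2}$.
The derivative of its mean with respect to $w_1$ equals its variance,
which is positive. Hence $\Cov(w_1,w_2)>0$, and
$f\in\mathcal I(V,\lambda)$ for every $\lambda\in(0,1)$.

When $K=2$, by contrast, $X$ is a point and no prior is spanning. Like
that of JM, our argument says nothing about this case.

\subsection{Non-smooth Mechanisms}

Smoothness was used only in Step 1 of Lemma~\ref{lem:foc}, while
nonnegativity and monotonicity of payments were not used at all. The
latter two properties can take the place of smoothness.

\begin{prop}\label{prop:nonsmooth}
Lemma~\ref{lem:foc} and Theorem~\ref{thm:main} remain true for the class
of all auction-like mechanisms with bounded Borel payment rules.
\end{prop}

\appendix

\section{Omitted Proofs}

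\subsection{Proof of Lemma \ref{lem:bids}}

Call a generalized type with valuation in $(0,1)$ \emph{good} if the
allocation is efficient when it meets almost every opponent. By Fubini's
theorem, almost every type of either bidder is good. In particular, the
valuations of each bidder's good types are dense in $(0,1)$. A good type
wins with positive probability, so it does not abstain. Of two good types
of bidder $i$ with valuations $w<w'$, the second bids more, since it
beats almost all opponents with valuations in $(w,w')$ while the first
loses to them.

Let $\beta_i(z)$ be the supremum of the bids of $i$'s good types with
valuation less than $z$. This function is nondecreasing. Good types with
valuation less than $z$ bid at most $\beta_i(z)$, and the other good
types bid at least $\beta_i(z)$. Comparing $\beta_i(z)$ with the bids of
two sequences of good types, whose valuations tend to $z$ from below and
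from above, gives (b). A good type with valuation $w$ bids between
$\beta_i(w)$ and the right limit $\beta_i(w+)$. These coincide for all
but countably many $w$, which gives (a).\qed

\subsection{Proof of Lemma \ref{lem:generic}}

Every prior is bounded away from zero, so uniformly small perturbations
keep it positive.

\textbf{Covariance.} The covariance is continuous in $f$. Adding
$\varepsilon(w_1-\frac12)(w_2-\frac12)$ to $f$ preserves the total mass
and both bidders' marginals, and it raises the covariance by
$\varepsilon/144$. So the priors with nonzero covariance form an open
dense set.

\textbf{Spanning.} For each of the countably many polynomials $\pi$ with
rational coefficients, let $\mathcal U_\pi$ be the set of priors for
which there exist $x,x'\in X$ and $c\in\mathbb R$ with
\[
\max_{w\in[0,1]}\left\|c\,(g_{w,x}-g_{w,x'})-\pi\right\|<1 .
\]
This set is open, since the same $x,x',c$ work for nearby priors. Suppose
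$f$ lies in all these sets. Applying the inequality to $n\pi$ and
dividing by $n$ shows that $\pi$ is within $1/n$ of the span of
$\{g_{w,x}:x\in X\}$, for every $w$ and every integer $n\ge1$. By
Weierstrass's theorem, $f$ is spanning.

It remains to show that each $\mathcal U_\pi$ is dense. For $x\in X$, let
$x^1$ be its first coordinate, which exists because $K\ge3$. For
$\varepsilon\in(0,1)$, let $x\vee\varepsilon$ be $x$ with every
coordinate below $\varepsilon$ raised to $\varepsilon$. Given $f\in\M$,
put
\[
f_\varepsilon(w_1,x_1,w_2,x_2)=
\frac{f(w_1,x_1\vee\varepsilon,w_2,x_2\vee\varepsilon)
+\varepsilon\,x_1^1\,\pi(w_2)+\varepsilon\,x_2^1\,\pi(w_1)}{Z_\varepsilon},
\]
where $Z_\varepsilon$ is the integral of the numerator. (The last term
serves only to preserve symmetry.) As $\varepsilon\to0$, the numerator
tends uniformly to $f$. So $f_\varepsilon$ is a prior for small
$\varepsilon$, and $f_\varepsilon\to f$. Take
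$x=(\varepsilon,\dots,\varepsilon)$ and $x'=(0,\dots,0)$. Since
$x\vee\varepsilon=x'\vee\varepsilon$, under $f_\varepsilon$ we have
\[
g_{w,x}-g_{w,x'}=\frac{\varepsilon^2}{Z_\varepsilon}\,\pi
\qquad\text{for all }w\in[0,1].
\]
Thus $f_\varepsilon\in\mathcal U_\pi$, with
$c=Z_\varepsilon/\varepsilon^2$.\qed

\subsection{Proof of Proposition \ref{prop:nonsmooth}}

Only Step 1 in the proof of Lemma~\ref{lem:foc} has to be replaced. By
\eqref{eq:u}, $u(z,g)-w\int_0^zg(y)\,dy$ is a signed sum of three terms
of the form $A_z(g)=\int_0^1a(z,y)\,g(y)\,dy$, with kernels
\[
\mathbf 1_{\{y<z\}}W_1,\qquad \mathbf 1_{\{y<z\}}L_1,\qquad L_1,
\]
where payments are evaluated at $(\beta_1(z),\beta_2(y))$. Each kernel is
bounded, is nondecreasing in $z$, and does not depend on $w$.

For each monomial $g(y)=y^n$, $n\ge0$, the function $z\mapsto A_z(g)$ is
monotone. At almost every $w$, all of these countably many functions are
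differentiable. For such a $w$, the functionals $(A_z-A_w)/(z-w)$
converge on polynomials as $z\to w$. They have nonnegative kernels, so
their norms equal their values at $g\equiv1$ and stay bounded as
$z\to w$. By Weierstrass's theorem, they therefore converge at every
$g\in C[0,1]$, and the limit is a continuous linear functional.

Hence, for almost every $w$, the derivative $D(g)$ of $u(\cdot,g)$ at $w$
exists for all $g$ and is continuous and linear in $g$. Steps 2 and 3,
and Lemmas~\ref{lem:bids} and~\ref{lem:generic}, apply unchanged.\qed

\begin{thebibliography}{99}

\bibitem[Andrews(2011)]{A11}
Andrews, D.~W.~K. (2011): ``Examples of $L^2$-Complete and
Boundedly-Complete Distributions,'' Cowles Foundation Discussion Paper
1801.

\bibitem[Cr\'emer and McLean(1988)]{CM88}
Cr\'emer, J., and R.~P. McLean (1988): ``Full Extraction of the Surplus
in Bayesian and Dominant Strategy Auctions,'' \emph{Econometrica}, 56,
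1247--1257.

\bibitem[Fang and Morris(2006)]{FM06}
Fang, H., and S.~Morris (2006): ``Multidimensional Private Value
Auctions,'' \emph{Journal of Economic Theory}, 126, 1--30.

\bibitem[Gizatulina and Hellwig(2017)]{GH17}
Gizatulina, A., and M.~Hellwig (2017): ``The Generic Possibility of Full
Surplus Extraction in Models with Large Type Spaces,'' \emph{Journal of
Economic Theory}, 170, 385--416.

\bibitem[Jehiel(2005)]{J05}
Jehiel, P. (2005): ``Analogy-Based Expectation Equilibrium,''
\emph{Journal of Economic Theory}, 123, 81--104.

\bibitem[Jehiel and Mierendorff(2021)]{JM21}
Jehiel, P., and K.~Mierendorff (2021): ``Auction Design with Data-Driven
Misspecifications,'' arXiv:2107.00640.

\bibitem[Jehiel and Mierendorff(2024)]{JM24}
Jehiel, P., and K.~Mierendorff (2024): ``Auction Design with Data-Driven
Misspecifications: Inefficiency in Private Value Auctions with
Correlation,'' \emph{Theoretical Economics}, 19, 1543--1579.

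\bibitem[Lizzeri and Persico(2000)]{LP00}
Lizzeri, A., and N.~Persico (2000): ``Uniqueness and Existence of
Equilibrium in Auctions with a Reserve Price,'' \emph{Games and Economic
Behavior}, 30, 83--114.

\bibitem[Marcinkiewicz(1935)]{M35}
Marcinkiewicz, J. (1935): ``Sur les nombres d\'eriv\'es,''
\emph{Fundamenta Mathematicae}, 24, 305--308.

\bibitem[Mattner(1996)]{M96}
Mattner, L. (1996): ``Complete Order Statistics in Parametric Models,''
\emph{Annals of Statistics}, 24, 1265--1282.

\bibitem[McAfee and Reny(1992)]{MR92}
McAfee, R.~P., and P.~J. Reny (1992): ``Correlated Information and
Mechanism Design,'' \emph{Econometrica}, 60, 395--421.

\end{thebibliography}

\end{document}
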